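# Superlinear Black-Box Methods for Nonsmooth Convex Optimization: Recursive Resolvent Calculus and Euler Secant Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a black-box method minimize a nonsmooth convex function superlinearly, when every oracle call is counted? We show that it can for every tame convex function, a class that contains all semialgebraic and globally subanalytic ones. One deterministic method, using function values only, reaches accuracy $\varepsilon$ in dimension $n$ with $O((\log\log(1/\varepsilon))^n)$ calls. It needs no uniqueness, growth condition, strict complementarity or knowledge of the optimal value. The method is a nested one-dimensional search, regularized as in a limiting case of the rank-one resolvent calculus of Wang, Fadili and Ochs, with a new scalar solver that is fast uniformly over tame families. For almost every linear perturbation of a tame function, a second method that also uses subgradients needs only $O(\log\log(1/\varepsilon))$ calls. Without tameness, no deterministic method is superlinear on all convex functions, even in one variable.

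## 1 Introduction

Many convex objectives can only be evaluated. Lagrangian duals, value functions and extreme eigenvalues are typical examples, and they are usually nonsmooth at their minimizers. For smooth objectives, quasi-Newton methods turn first-order information into superlinear convergence. Whether this is possible for nonsmooth objectives has been asked since the 1970s [20]. The known answers assume a special structure, use additional information, or leave some oracle calls uncounted [17].

We study the standard black-box problem
$$
\bar f:=\min_{x\in\mathbb R^n} f(x),\tag{1}
$$
where $f$ is convex and $1$-Lipschitz and has a minimizer $\bar x$. A method queries points $x_1,x_2,\dots$ and receives $f(x_k)$, possibly with one subgradient. We count all queries and set
$$
\delta_k:=\min_{i\le k}f(x_i)-\bar f .
$$
The method is *superlinear* on $f$ if $\delta_k^{1/k}\to0$.

Our first method is a nested one-dimensional search, regularized as in a limiting case of the resolvent calculus of Wang, Fadili and Ochs [26]. That calculus reduces a rank-one change of the metric in a resolvent to one scalar monotone equation. Our search can be read in the same terms. A value of $f$ is a Moreau envelope in an infinitely large metric, the number $\bar f$ is nearly an envelope in a tiny metric, and $n$ rank-one changes lead from the first metric to the second. This produces $n$ nested scalar problems, whose costs multiply. The main work is to solve each of them at doubly logarithmic cost, uniformly over all the degenerate instances that the recursion creates.

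We obtain the following picture.

- For every tame $f$, one method achieves $\delta_k\le\exp(-\exp(ck^{1/n}))$ (Theorem 3.2).
- For almost every linear perturbation of a tame $f$, one method achieves $\delta_k\le\exp(-\exp(ck))$ (Theorem 3.5 and Proposition 5.1).
- For general convex $f$, no deterministic method is always superlinear (Proposition 3.4).

### 1.1 Related Works

**Superlinear nonsmooth methods.** Lemaréchal and Mifflin [16] gave a superlinear method in one variable. In higher dimension, the $\mathcal{VU}$-algorithm [19] has superlinearly convergent serious steps, given suitable second-order information, but it does not bound the number of calls between them. Lewis and Wylie [17] prove local multistep quadratic convergence for maxima of finitely many smooth functions. They use Hessians, the number of active pieces and a suitable initial bundle. Gebken and Ulbrich [13] use higher-order derivatives; their rate covers all steps for certain finite maxima and serious steps otherwise. Charisopoulos and Davis [6] use first-order information, but need sharp growth and the optimal value. To our knowledge, no earlier method is superlinear in all calls on the tame class, or on its generic members.

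**Linear rates.** Cutting-plane methods converge linearly, which is optimal over all convex Lipschitz functions [22]. Survey descent [14] is locally linear for certain finite maxima. The method of Davis and Jiang [8] is nearly linear for generic semialgebraic functions.

**Low-rank resolvent calculus.** The calculus was developed for proximal maps in [4] and for monotone operators in [26]. There, tameness gives local superlinear convergence of a semismooth Newton method for one fixed root-finding problem. Our recursion needs a global bound that is uniform over a family, and this cannot be obtained from the values of that equation alone (Remark 4.2).

**Borrowed tools.** Nested one-dimensional search is classical. The speed control in our scalar solver comes from quadratic interval refinement [2, 24]. Fitting Euler's identity with a scalar degree goes back to Jacobson and Oksman [15]; our second method fits a matrix of degrees. Its optimistic choice of parameters and its determinant argument come from linear bandits [1, 7]. The generic structure in Proposition 5.1 is close to that of [5, 12].

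## 2 Preliminaries

Norms are Euclidean, and matrices carry the Frobenius inner product. We write $f^*$ for the convex conjugate. For $M\succ0$, the Moreau envelope is
$$
\operatorname{env}_M(z):=\min_x f(x)+\tfrac12\|x-z\|_M^2 .
$$
Its minimizer is the resolvent $J^M_{\partial f}(z)$, and $\nabla\operatorname{env}_M(z)=M(z-J^M_{\partial f}(z))$.

We call a set or function *tame* if it is definable in a fixed polynomially bounded o-minimal expansion of the real field [10]. Our algorithms do not depend on this structure. Examples are semialgebraic functions, globally subanalytic functions, and their combinations with real powers. A family $(f_p)$ is tame if $(p,x)\mapsto f_p(x)$ is tame.

We use the following standard facts [10].

- Tameness is preserved by first-order definitions, including partial minimization and differentiation.
- Tame functions are piecewise $C^3$, and in one variable piecewise monotone.
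- The finite sets in a tame family have bounded cardinality.

We also need two further results.

**Proposition 2.1** (Miller [21]). *A tame function $\omega:(0,\infty)\to\mathbb R$ is either eventually zero or asymptotic to $ar^\lambda$ as $r\to\infty$, with $a\ne0$. In particular, if $\omega(r)\to0$, then $|\omega(r)|\le r^{-c}$ for some $c>0$ and all large $r$.*

**Proposition 2.2** (van den Dries and Speissegger [11]; see also [18]). *Let $F:\mathbb R^{k}\times\mathbb R\to\mathbb R$ be tame. Then $\mathbb R^{k+1}$ is covered by finitely many tame sets $S_i$ on which*
$$
F(p,s)=a_i(p)\,|s-\theta_i(p)|^{\lambda_i}\,U_i(p,s),\qquad |U_i-1|<\tfrac12,
$$
*with constants $\lambda_i\in\mathbb R$ and tame functions $a_i,\theta_i,U_i$.*

The next lemma says that a tame function is very close to a power law, except near boundedly many *critical scales*.

**Lemma 2.3.** *Let $(F_p)$ be a tame family of functions $(0,\infty)\to(0,\infty)$, and put $A_p(s):=sF_p'(s)/F_p(s)$. There are constants $N_0,c_0,r_0>0$, a finite set $\mathcal A\subset\mathbb R$, and sets $Z_p$ of at most $N_0$ points, such that $F_p$ is $C^2$ outside $Z_p$ and*
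$$
r\ge r_0,\quad [s/r,sr]\cap Z_p=\emptyset\quad\Longrightarrow\quad \operatorname{dist}(A_p(s),\mathcal A)\le r^{-c_0}.
$$

*Proof.* Appendix A.1.

## 3 Superlinear Minimization of Convex Functions

### 3.1 Problem and Algorithms

We give two algorithms for (1). The global Lipschitz condition is only a normalization.

**Remark 3.1.** Let $f$ be convex and $1$-Lipschitz on the unit ball, with $f(0)=0$. Put $\rho(x)=\max\{1,\|x\|\}$ and
$$
\hat f(x)=\rho(x)f(x/\rho(x))+3(\rho(x)-1).
$$
Then $\hat f$ is convex and $4$-Lipschitz on $\mathbb R^n$, agrees with $f$ on the ball, and satisfies $\hat f(x)\ge f(x/\rho(x))$ (Appendix A.2). It is tame if $f$ is. So minimization over a ball reduces to (1).

Fix an integer $m\ge1$, and put $\mu=2^{-m}$ and $m_j=50^{\,n-j}m$. With the coordinate vectors $e_j$, define
$$
E_0:=f,\qquad E_j(z):=\min_{t\in\mathbb R}\ E_{j-1}(z+te_j)+\tfrac\mu2t^2 .\tag{2}
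$$
Each step of (2) is a rank-one change of metric (Section 4), and $E_n=\operatorname{env}_{\mu I}$. Algorithm 1 evaluates this recursion with the scalar solver of Section 4.1.

> **Algorithm 1: Recursive rank-one envelope method**
>
> $\mathrm{Env}(0,z)$ returns $(v,z)$, where $v$ is the oracle value of $f(z)$.
>
> For $j\ge1$, $\mathrm{Env}(j,z)$ does the following.
>
> (i) Apply Algorithm 3 with $L=m_j+m+5$ to $\varphi(t)=E_{j-1}(z+te_j)+\frac\mu2t^2$, evaluating $E_{j-1}$ by $\mathrm{Env}(j-1,\cdot)$. Let $\hat t$ be the result.
>
> (ii) Compute $(v,x)=\mathrm{Env}(j-1,z+\hat te_j)$ and return $(v+\frac\mu2\hat t^2,\,x)$.
>
> **Output:** the point returned by $\mathrm{Env}(n,0)$.

Algorithm 2 uses subgradients. It learns a symmetric matrix $D$, a vector $c$ and an estimate $v$ of $\bar f$ from a secant-type equation, which Section 5 explains. Put $N=(n+1)(n+2)/2$.

> **Algorithm 2: One stage of the Euler secant method**
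>
> **Require:** a center $z$ with its value $f(z)$, a radius $R<1$ and an integer $q\ge1$. Put $\eta=R^{1/q}$ and $T=14Nq$.
>
> **For $k=1,\dots,T$:**
>
> (i) Let $\Theta_k=(D_k,c_k,v_k)$ minimize $v$ over all $\Theta=(D,c,v)$ with
> $$\tfrac12I\preceq D\preceq I,\quad \|c\|\le R,\quad |v-f(z)|\le R,\quad |r_i(\Theta)|\le\eta\,(f(x_i)-v)\ \ (i<k),$$
> where $r_i(\Theta):=f(x_i)-v-\langle g_i,D(x_i-z)-c\rangle$.
>
> (ii) Query $x_k=z+D_k^{-1}c_k$, and obtain $f(x_k)$ and some $g_k\in\partial f(x_k)$.
>
> **Output:** the best query point $z^+$.

Step (i) is a semidefinite program and makes no oracle calls.

### 3.2 Convergence Guarantees

#### 3.2.1 Algorithm 1: All Tame Functions

**Assumption 1.** The function $f$ belongs to a tame family of convex $1$-Lipschitz functions on $\mathbb R^n$. The family may consist of $f$ alone.

**Theorem 3.2.** *Consider Problem (1), with oracle values accurate to $2^{-m_0}$.*

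*(i) Algorithm 1 terminates and returns a query point $x$ with $f(x)-\bar f\le2^{-m}\,(2+\frac12\|\bar x\|^2)$.*

*(ii) Under Assumption 1, it makes at most $C(\log(1+m))^n$ calls, where $C$ depends only on the family.*

*(iii) Under Assumption 1, running it successively with $m=2^{2^i}$, $i=1,2,\dots$, gives*
$$
\delta_k\le\exp(-\exp(ck^{1/n}))
$$
*for some $c>0$ and all large $k$. Thus one method is superlinear on every tame instance of (1).*

*Proof.* Appendix A.3.

**Remark 3.3.** For fixed $n$, accuracy $\varepsilon$ requires only $O(\log(1/\varepsilon))$ correct digits of each value. The constant $C$ is not explicit, and the exponent is $n$. Algorithm 1 therefore decides what is possible, but we do not propose it as a practical method.

Tameness cannot simply be dropped. The following statement uses the adversary argument of [22] to produce a single bad function.

**Proposition 3.4.** *For every deterministic method using values and subgradients, there is an instance of (1) with $n=1$ on which $\delta_k\ge40^{-k}/8$ for all $k$.*

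*Proof.* Appendix A.4.

#### 3.2.2 Algorithm 2: Generic Functions

**Assumption 2.** There are an orthogonal projector $P$ and constants $\kappa,\gamma>0$ with the following property. With $\bar D:=\frac12(I+P)$, all $x$ near $\bar x$ and all $g\in\partial f(x)$ satisfy $f(x)-\bar f\ge\kappa\|x-\bar x\|^2$ and
$$
\big|f(x)-\bar f-\langle g,\bar D(x-\bar x)\rangle\big|\le\|x-\bar x\|^\gamma\,(f(x)-\bar f).\tag{3}
$$

**Theorem 3.5.** *Consider Problem (1) with an exact oracle, under Assumption 2.*

*(i) For every integer $q>1/\gamma$ there is $R_0>0$ such that, if $\|z-\bar x\|\le R\le R_0$, then Algorithm 2 is well defined and*
$$
f(z^+)-\bar f\le R^5,\qquad \|z^+-\bar x\|\le R^2 .
$$

*(ii) There is one deterministic method, given none of $P,\kappa,\gamma,\bar f$ and no starting point, for which $\delta_k\le\exp(-\exp(ck))$ for some $c>0$ and all large $k$.*

*Proof.* Appendix A.5.

**Remark 3.6.** In the composite setting of Proposition 5.1(ii), one can take $q=2$. The error radius is then squared every $14(n+1)(n+2)$ calls. This covers nondegenerate finite maxima of $C^3$ functions, without Hessians or any knowledge of the active set.

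## 4 Resolvent Calculus for a Chain of Rank-One Changes

Let $M\succ0$ and $V=M-uu^\top\succ0$, with $u\neq0$. The rank-one case of [26, Corollary 4.3] states that $J^V_{\partial f}(z)=J^M_{\partial f}(z+\alpha^*M^{-1}u)$, where $\alpha^*$ is the unique root of
$$
\ell(\alpha)=\alpha+u^\top\big(z-J^M_{\partial f}(z+\alpha M^{-1}u)\big).
$$
We relate this reduction to (2) through a potential for $\ell$.

**Lemma 4.1.** *Let $\beta=\|M^{-1}u\|$, $d=M^{-1}u/\beta$ and $\mu=(1-u^\top M^{-1}u)/\beta^2$. Then $\mu>0$, $V^{-1}=M^{-1}+\mu^{-1}dd^\top$, and*
$$
\operatorname{env}_V(z)=\min_t\varphi(t),\qquad \varphi(t):=\operatorname{env}_M(z+td)+\tfrac\mu2t^2,\qquad \beta\varphi'(\beta\alpha)=\ell(\alpha).
$$

*Proof.* Appendix A.6.

The formula for $\varphi$ still makes sense in the limit $M^{-1}=0$, where the envelope is $f$ itself. Recursion (2) starts there and adds $\mu^{-1}e_je_j^\top$ to the inverse metric at step $j$.

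**Remark 4.2.** Values of the potential are needed. Take $n=1$, $f=\frac12|\cdot-a|$ with $|a|\le1$, $z=0$, $\mu\le\frac14$ and a large scalar $M$. Then $\varphi'(t)=\mu t\pm\frac12$ outside an interval of length $1/M$ that contains the root. Each evaluation of $\ell$ outside that interval reveals one bit. Locating the interval thus takes order $\log M$ evaluations, although the family is semialgebraic.

### 4.1 Solving the Scalar Problem

Let $\varphi(t)=E(t)+\frac\mu2t^2$, where $E$ is convex and $1$-Lipschitz. Its minimizer satisfies $|\bar t|\le1/\mu$. For an integer $L\ge1$, put
$$
W=4/\mu,\qquad h=2^{-3L-4}W .
$$
We are given values $\tilde\varphi$ with $|\tilde\varphi-\varphi|\le\mu h^2/2$, and we write
$$
\tilde\ell(t):=\frac{\tilde\varphi(t+h)-\tilde\varphi(t-h)}{2h}.
$$

For an interval $[a,a+w]$, take the sample points $t_i^+=a+w+iw$ and $t_i^-=a-iw$, for $i=1,2,3$. They give three candidates for $\bar t$.

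- For each sign, $\tau_\pm$ is the component $\tau$ of the solution $(\tau,\beta,\chi)$ of the linear system
$$
\tilde\ell(t_i^\pm)\,(t_i^\pm-\tau)=\beta\,\tilde\varphi(t_i^\pm)-\chi,\qquad i=1,2,3.\tag{4}
$$
 This is Euler's identity for a power law with unknown center, degree and offset.
- The point $\tau_0$ is where the two lines $t\mapsto\tilde\varphi(t_1^\pm)+\tilde\ell(t_1^\pm)(t-t_1^\pm)$ meet.

A candidate is skipped if its system is singular.

> **Algorithm 3: Safeguarded Euler search**
>
> Start with $a=-W/2$, $w=W$ and $b=1$. **While $w>2^{-L}W$:**
>
> (i) For each candidate $\tau$, test whether $\tilde\ell(\tau-2^{-b-1}w)\le0\le\tilde\ell(\tau+2^{-b-1}w)$.
>
> (ii) *Success.* If some $\tau$ passes, take the interval of length $2^{-b}w$ centered at $\tau$, and then double $b$.
>
> (iii) *Failure.* Otherwise keep the left half of the interval if $\tilde\ell(a+w/2)\ge0$, and the right half if not. Set $b\leftarrow\max\{1,b/2\}$.
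>
> **Output:** the midpoint $\hat t$.

**Proposition 4.3.** *Algorithm 3 terminates with $|\hat t-\bar t|\le2^{-L}W$. If $E$ ranges over a tame family, it uses at most $C\log(1+L)$ values. The constant $C$ depends only on the family, and not on its member, on $\mu$, or on the errors.*

*Proof.* Appendix A.7.

## 5 The Euler Secant Equation

Consider a function that is quadratic along one subspace and positively homogeneous of degree one along its orthogonal complement. It satisfies
$$
f(x)-\bar f=\langle g,\bar D(x-\bar x)\rangle,\qquad g\in\partial f(x),
$$
where $\bar D$ equals $\frac12I$ on the first subspace and $I$ on the second. This identity is linear in the unknowns $(\bar D,\bar D\bar x,\bar f)$. Every oracle answer therefore gives one linear equation for them, whichever smooth piece it comes from. The next result shows that the approximate version (3) is the typical case.

**Proposition 5.1.** *(i) Let $f$ be tame, convex and Lipschitz. For almost every $p\in\operatorname{dom}f^*$, the function $f-\langle p,\cdot\rangle$ satisfies Assumption 2.*

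*(ii) Let $f$ be convex, with $f=\bar f+\sigma\circ\Phi$ near $\bar x$, where $\sigma$ is finite and sublinear, $\Phi$ is $C^3$ and $\Phi(\bar x)=0$. Suppose that $0\in\operatorname{ri}\partial f(\bar x)$ and that $f$ grows at least quadratically at $\bar x$. Then Assumption 2 holds for every $\gamma\in(0,1)$.*

*Proof.* Appendix A.8.

In (i), $\operatorname{dom}f^*$ is a neighborhood of $0$ when the set of minimizers is nonempty and bounded. The functions in (ii) are decomposable in the sense of Shapiro [25], and they need not be tame.

## 6 Conclusion

Superlinear black-box minimization is possible for all tame convex functions and impossible for all convex functions. For generic tame functions, the error can be made to decay doubly exponentially in the number of calls. We do not know whether $O(\log\log(1/\varepsilon))$ calls suffice for every tame function. Our proof also does not cover o-minimal structures that define the unrestricted exponential.

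## A Appendix

### A.1 Proof of Lemma 2.3

Extend $F$ by zero and apply Proposition 2.2. Let $Z_p\subset(0,\infty)$ consist of

- the boundary points of the fibers $(S_i)_p$,
- the numbers $|\theta_i(p)|$,
- the points near which $F_p$ is not $C^2$ or the sign of $A_p'$ is not constant.

These sets are finite and form a tame family, so their size is bounded. Put $\mathcal A=\{0\}\cup\{\lambda_i\}_i$.

Suppose that $r\ge4$ and that $[s/r,sr]$ misses $Z_p$. This interval lies in one fiber $(S_i)_p$, and $A_p$ is monotone on it. Moreover, $|\theta_i(p)|<s/r$ or $|\theta_i(p)|>sr$. For $y\in J:=[2s/r,sr/2]$, the quantity $|y-\theta_i(p)|$ is within a factor $2$ of $y$ in the first case, and of $|\theta_i(p)|$ in the second. Take $\alpha=\lambda_i$ or $\alpha=0$ accordingly. Then $\ln F_p(y)-\alpha\ln y$ oscillates on $J$ by at most a constant $C$ that depends only on the family.

The derivative of this function with respect to $\ln y$ is the monotone function $A_p-\alpha$. On one of $[2s/r,s]$ and $[s,sr/2]$, it keeps its sign and has modulus at least $|A_p(s)-\alpha|$. Hence
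$$
|A_p(s)-\alpha|\le C/\ln(r/2).
$$

Let $\omega(r)$ be the supremum of $\operatorname{dist}(A_p(s),\mathcal A)$ over all $(p,s)$ with $[s/r,sr]\cap Z_p=\emptyset$. This function is tame, and we have shown that it tends to $0$. Proposition 2.1 gives $\omega(r)\le r^{-c_0}$ for large $r$. ∎

### A.2 Proof of Remark 3.1

The function $H(x,\rho)=\rho f(x/\rho)+3(\rho-1)$ is convex on the convex set $\{\rho\ge\max\{1,\|x\|\}\}$. On the ball, $|f|\le1$ and $f$ is $1$-Lipschitz. So for admissible $\rho'>\rho$,
$$
\rho'f(x/\rho')-\rho f(x/\rho)\ge-2(\rho'-\rho).
$$
Thus $H$ increases in $\rho$, and $\hat f=\min_\rho H$ is convex. Since $\hat f(x)\le4\|x\|$, all its subgradients have norm at most $4$. The inequality $\hat f(x)\ge f(x/\rho(x))$ follows from $f\ge-1$. ∎

### A.3 Proof of Theorem 3.2

Each $E_j$ is convex and $1$-Lipschitz.

**Accuracy.** We show by induction that $\mathrm{Env}(j,z)$ returns $(v,x)$ with
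$$
|v-E_j(z)|\le2^{-m_j},\qquad f(x)\le v+2^{-m_j}.
$$
This holds for $j=0$. For $j\ge1$, we have $W=2^{m+2}$, so Algorithm 3 needs values with error at most $\mu h^2/2=2^{-(6L+5-m)}$. The recursive calls supply them, because
$$
6L+5-m=6m_j+5m+35\le m_{j-1}.
$$
Proposition 4.3 gives $|\hat t-\bar t|\le2^{-m_j-3}$. The function $\varphi$ is $3$-Lipschitz on $|t|\le1/\mu+1$. The returned value is therefore within $\frac38\,2^{-m_j}+2^{-m_{j-1}}\le2^{-m_j}$ of $E_j(z)$. The second inequality is inherited from the last recursive call, since $\frac\mu2\hat t^2\ge0$.

Finally, $E_n(0)\le\bar f+\frac\mu2\|\bar x\|^2$. This proves (i).

**Number of calls.** For each $j$, the functions $t\mapsto E_{j-1}(z+te_j)$ form a tame family, indexed by $z$, $\mu$ and the parameter of $f$. By Proposition 4.3, each call at level $j$ makes $O(\log(1+m_j))=O(\log(1+m))$ calls at level $j-1$. Multiplying over the $n$ levels gives (ii).

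**Convergence rate.** The first $i$ runs cost $O(2^{in})$ calls in total. For large $k$, the last run completed within $k$ calls therefore has $2^i\ge c'k^{1/n}$ for some $c'>0$. Its error is $O(2^{-m})$ with $m=2^{2^i}$. This gives (iii). ∎

### A.4 Proof of Proposition 3.4

Put $r_k=4^{-k}$ and $s_k=10^{-k}$. After $k$ queries, $f$ will be defined outside $(c_k-r_k,c_k+r_k)$, with value $v_k$ at both ends. Its slopes will be at most $-s_k$ on the left and at least $s_k$ on the right. Start with $c_0=0$, $v_0=1$ and $f(t)=|t|$ for $|t|\ge1$.

If the next query is at least $c_k$, put $c_{k+1}=c_k-r_k/2$. Otherwise put $c_{k+1}=c_k+r_k/2$. Set $v_{k+1}=v_k-s_kr_k/8$, and extend $f$ linearly over the two gaps between the old and the new interval. The new slopes have moduli $s_k/2$ and $s_k/10$, so the invariant persists. Now $f$ is defined near the query, and we answer it accordingly.

The limit function is convex and $1$-Lipschitz, with $\bar f=\lim v_k$. The first $k$ queries have values at least $v_k$, and $v_k-\bar f\ge s_kr_k/8=40^{-k}/8$. ∎

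### A.5 Proof of Theorem 3.5

**One stage.** Suppose that $\|z-\bar x\|\le R$, that Assumption 2 holds on the ball of radius $3R$ around $\bar x$, and that
$$
(3R)^\gamma\le\eta,\qquad16T\eta\le1,\qquad4nTR\le1,\qquad R\le\kappa.\tag{5}
$$
For $q>1/\gamma$, these conditions hold for all small $R$, and they persist when $R$ decreases.

Every query satisfies $\|x_k-z\|\le2R$. By (3) and (5), the parameter $\bar\Theta=(\bar D,\bar D(\bar x-z),\bar f)$ is feasible in every program. The feasible sets are compact and nested, so the programs are solvable and
$$
v_1\le v_2\le\dots\le\bar f .
$$

Put $G_k=f(x_k)-v_k\ge f(x_k)-\bar f$ and $\Delta_k=\Theta_k-\bar\Theta$. The parameters live in a space of dimension $N$. Let $a_i$ be the gradient of the affine function $r_i$. Since $\|g_i\|\le1$ and $R\le\frac14$,
$$
\|a_i\|^2\le4R^2+2\le3,\qquad \|\Delta_k\|^2\le n/4+8R^2\le n .
$$
For $i<k$, both $|r_i(\Theta_k)|$ and $|r_i(\bar\Theta)|$ are at most $\eta G_i$. The choice of $x_k$ gives $r_k(\Theta_k)=G_k$, while $|r_k(\bar\Theta)|\le\eta G_k$. Therefore
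$$
|\langle a_i,\Delta_k\rangle|\le2\eta G_i\quad(i<k),\qquad\langle a_k,\Delta_k\rangle\ge G_k/2.\tag{6}
$$

Assume that $G_k>R^5$ for all $k\le T$, and define
$$
\Sigma_k=\frac{\eta^2}{n}I+\sum_{i<k}G_i^{-2}a_ia_i^\top .
$$
By (6), $\Delta_k^\top\Sigma_k\Delta_k\le4T\eta^2$. The Cauchy–Schwarz inequality, (6) and (5) then give
$$
\frac{\det\Sigma_{k+1}}{\det\Sigma_k}=1+G_k^{-2}a_k^\top\Sigma_k^{-1}a_k\ge\frac1{16T\eta^2}\ge\frac1\eta .
$$
On the other hand, $\Sigma_{T+1}\preceq(\eta^2/n+3TR^{-10})I$. Using $\eta\ge R$ and (5), we obtain
$$
R^{-14N}=\eta^{-T}\le(1+3nTR^{-12})^N\le R^{-13N},
$$
which is impossible. So some $G_k\le R^5$, and $f(z^+)-\bar f\le R^5$. Quadratic growth and $R\le\kappa$ give $\|z^+-\bar x\|\le R^2$. This proves (i).

**Globalization.** For each $q\ge1$, define a process as follows. It computes $z$ by Algorithm 1 with $m=3q^2$ and sets $R=2^{-q^2}$. It then repeats Algorithm 2, replacing $(z,R)$ by $(z^+,R^2)$ each time. It becomes idle if a program is infeasible. Run all processes together, giving every $2^q$-th turn to process $q$.

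Theorem 3.2(i), which does not use tameness, gives $f(z)-\bar f=O(R^3)$ at the start. By convexity and quadratic growth, $\|z-\bar x\|\le R$ for large $q$. Condition (5) also holds for large $q$, since initially $\eta=2^{-q}$. Fix such a $q$. After its initialization, this process squares $R$ at least once in every $2^qT$ calls. This proves (ii). ∎

### A.6 Proof of Lemma 4.1

The condition $V\succ0$ gives $u^\top M^{-1}u<1$, and the formula for $V^{-1}$ is the Sherman–Morrison formula. For every $y$,
$$
\tfrac12\|y\|_V^2=\min_\alpha\ \tfrac12\|y-\alpha M^{-1}u\|_M^2+\tfrac12(1-u^\top M^{-1}u)\alpha^2 .
$$
Put $y=x-z$, add $f(x)$, minimize over $x$ and substitute $t=\beta\alpha$. This gives the formula for $\operatorname{env}_V$. The expression for $\varphi'$ follows from the gradient formula for $\operatorname{env}_M$. ∎

### A.7 Proof of Proposition 4.3

**Correctness.** If $t\ge\bar t+h$, strong convexity shows that the exact difference quotient at $t$ is at least $\mu h$. The errors change it by at most $\mu h/2$, so $\tilde\ell(t)>0$. Likewise, $\tilde\ell(t)<0$ if $t\le\bar t-h$. Consequently $\bar t\in[a-h,a+w+h]$ throughout.

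Write $w=2^{-\xi}W$. A success adds $b$ to $\xi$, and a failure adds $1$. So there are at most $L$ rounds, and the output error is at most $w/2+h\le2^{-L}W$. By induction, $b\le\xi+1$. In every round we therefore have
$$
b\le L,\qquad h/w\le2^{-2L-5}.\tag{7}
$$
In particular, any candidate within $2^{-b-2}w$ of $\bar t$ passes the test.

**Accuracy of the candidates.** Apply Lemma 2.3 to the tame family
$$
F_\pm(s)=\varphi(\bar t\pm s)-\varphi(\bar t),
$$
with $\mu$ and the sign included among the parameters. Let $Z$ consist of $0$ and the numbers $\log_2(W/s)$, where $s$ is a critical scale of $F_+$ or $F_-$. Then $|Z|\le2N_0+1$. Put $d(\xi)=\operatorname{dist}(\xi,Z)$. All constants below depend only on the family.

*Claim. There are $K\ge1$ and $L_0$ such that, if $L\ge L_0$, every round with $d(\xi)\ge Kb$ succeeds.*

Put $r=2^{d(\xi)-3}$, $\eta=r^{-c_0}$ and $\zeta=\eta+h/w$. For $s\in[w/2,5w]$, the interval $[s/r,sr]$ contains no critical scale. So for large $K$, the function $sF_\pm'(s)/F_\pm(s)$ is within $\eta$ of $\mathcal A$ on $[w/2,5w]$. It is continuous there, and it is at least $1$ by convexity. Since $\mathcal A$ is finite, for large $K$ it stays within $\eta$ of a single $\alpha_\pm\in\mathcal A$, and $\alpha_\pm\ge1$. Integrating gives, for $\sigma\in[\frac12,5]$,
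$$
\frac{F_\pm(\sigma w)}{F_\pm(w)}=\sigma^{\alpha_\pm}+O(\eta),\qquad
\frac{wF_\pm'(\sigma w)}{F_\pm(w)}=\alpha_\pm\sigma^{\alpha_\pm-1}+O(\eta).
$$

Consider the right side, and write $\alpha=\alpha_+$. We have $\sigma_i:=(t_i^+-\bar t)/w=i+\theta$ for some $\theta\in[-\frac14,\frac54]$. The exact difference quotient is an average of $\varphi'$ over a window of radius $h$. Since $F_+(w)\ge\mu w^2/2$, the evaluation errors contribute $O(h/w)$ after normalization. Thus
$$
\hat v_i:=\frac{\tilde\varphi(t_i^+)-\varphi(\bar t)}{F_+(w)}=\sigma_i^\alpha+O(\zeta),\qquad
\hat g_i:=\frac{w\,\tilde\ell(t_i^+)}{F_+(w)}=\alpha\sigma_i^{\alpha-1}+O(\zeta).\tag{8}
$$
The left side is symmetric. We distinguish two cases.

*Case 1: one exponent exceeds $1$, say $\alpha=\alpha_+>1$.* Substitute $\tau=\bar t+wy$ and $\chi=\beta\varphi(\bar t)+F_+(w)\chi'$. System (4) becomes
$$
\hat g_i(\sigma_i-y)=\beta\hat v_i-\chi',\qquad i=1,2,3.
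$$
Without the error terms in (8), it is solved by $(y,\beta,\chi')=(0,\alpha,0)$, and its matrix has rows $(\alpha\sigma_i^{\alpha-1},\sigma_i^\alpha,-1)$. This matrix is invertible. Indeed, by Rolle's theorem, a nontrivial combination of $\sigma^{\alpha-1}$, $\sigma^\alpha$ and $1$ has at most two positive zeros. The inverse is uniformly bounded, because $\theta$ lies in a compact interval and $\mathcal A$ is finite. So for small $\zeta$, the candidate $\tau_+$ exists and $y=O(\zeta)$.

*Case 2: $\alpha_+=\alpha_-=1$.* In the variable $y=(t-\bar t)/w$, the two lines defining $\tau_0$ are, by (8),
$$
\varphi(\bar t)+F_\pm(w)\big[\pm(1+O(\zeta))\,y+O(\zeta)\big].
$$
Since $F_+(w)$ and $F_-(w)$ are positive, the lines meet at $y=O(\zeta)$ for small $\zeta$, whatever the ratio of these two numbers.

In both cases some candidate is within $C_1\zeta w$ of $\bar t$, with $C_1\geq1$. For large $K$, the condition $d(\xi)\ge Kb$ gives $C_1\eta\le2^{-b-3}$. For large $L_0$, (7) gives $C_1h/w\le2^{-b-3}$. These choices also make $\zeta$ as small as required. The claim follows.

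**Number of rounds.** If $L<L_0$, there are fewer than $L_0$ rounds. Assume $L\ge L_0$, and put $K'=2K+1$. We show that
$$
d(\xi)\le K'b\tag{9}
$$
holds at the start of every round. Initially $d(0)=0$. The function $d$ is $1$-Lipschitz, so after a success,
$$
d(\xi+b)\le(K'+1)b\le K'\cdot2b .
$$
A failure implies $d(\xi)<Kb$ by the claim, and then
$$
d(\xi+1)\le Kb+1\le K'\max\{1,b/2\}.
$$
This proves (9).

Call a round *productive* if it is a success, or a failure with $b=1$. Every other round halves $b$, so there are at most as many other rounds as successes. A productive round adds $b$ to $\xi$. By (9), it increases
$$
\Psi(\xi):=\int_0^\xi\frac{ds}{1+d(s)}
$$
by at least $b/(1+K'b+b)\ge1/(K'+2)$. Moreover,
$$
\Psi(L)\le\sum_{z\in Z}\int_0^L\frac{ds}{1+|s-z|}\le2|Z|\ln(1+L).
$$
So there are at most $1+2(K'+2)|Z|\ln(1+L)$ productive rounds. Each round uses at most $32$ values. ∎

### A.8 Proof of Proposition 5.1

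For an orthogonal projector $P$, write $\varrho(y)=\|Py\|+\|y-Py\|^2$.

**Two-sided growth in (i).** The conjugate $f^*$ is tame on its domain. So almost every $p\in\operatorname{dom}f^*$ has a neighborhood on which $f^*$ is $C^3$ and $\nabla^2f^*$ has constant rank. Replace $f$ by $f-\langle p,\cdot\rangle$, so that $p=0$. Then $\bar x=\nabla f^*(0)$ is the unique minimizer. Let $H=\nabla^2f^*(0)$, and let $P$ be the projector onto $\mathcal V=\ker H$. We claim that, for some $c_1,c_2>0$ and all small $y$,
$$
c_1\varrho(y)\le f(\bar x+y)-\bar f\le c_2\varrho(y).\tag{10}
$$

Near $0$, the set $\partial f(\bar x)$ equals $\{w:\nabla f^*(w)=\bar x\}$. By the constant rank theorem, it is a manifold with tangent space $\mathcal V$ at $0$. Being convex, it lies in $\mathcal V$, and so it contains a neighborhood of $0$ in $\mathcal V$. Thus $f(\bar x+y)-\bar f\ge c\|Py\|$ for some $c>0$.

For small $w$ we also have $f^*(w)\le f^*(0)+\langle\bar x,w\rangle+C\|w\|^2$. Fenchel's inequality with $w=y/(2C)$ gives $f(\bar x+y)-\bar f\ge\|y\|^2/(4C)$. These two estimates give the lower bound in (10).

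For the upper bound, let $u=y-Py$, and choose $w\in\mathcal V^\perp$ with $Hw=u$. Then
$$
y':=\nabla f^*(w)-\bar x=u+O(\|u\|^2),\qquad w\in\partial f(\bar x+y').
$$
Hence $f(\bar x+y')-\bar f\le\langle w,y'\rangle=O(\|u\|^2)$. Since $f$ is Lipschitz and $\|y-y'\|=O(\varrho(y))$, (10) follows.

**Euler's identity in (i).** For $t>0$, put
$$
S_t=t^{1/2}(I-P)+tP,\qquad F_t(y)=\frac{f(\bar x+S_ty)-\bar f}{t}.
$$
For fixed $y$, the function $t\mapsto F_t(y)$ is tame, and by (10) it is bounded near $0$. It therefore has a limit $F(y)$ as $t\to0$. The function $F$ is finite and convex, $F\ge c_1\varrho$, and $F(S_\lambda y)=\lambda F(y)$ for $\lambda>0$.

If $w\in\partial F(y)$, then
$$
\lambda F(y)\ge F(y)+\langle w,S_\lambda y-y\rangle\qquad(\lambda>0),
$$
with equality at $\lambda=1$. Differentiating there gives $F(y)=\langle w,\bar Dy\rangle$.

Now let $x_k\to\bar x$ with $x_k\ne\bar x$, and let $g_k\in\partial f(x_k)$. Put
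$$
t_k=\varrho(x_k-\bar x),\qquad y_k=S_{t_k}^{-1}(x_k-\bar x),\qquad w_k=S_{t_k}g_k/t_k .
$$
Then $\varrho(y_k)=1$ and $w_k\in\partial F_{t_k}(y_k)$. By [23, Theorems 10.8 and 24.5], every subsequence has a further subsequence with $y_k\to y$, $w_k\to w\in\partial F(y)$ and $F_{t_k}(y_k)\to F(y)>0$. Hence
$$
\frac{\langle g_k,\bar D(x_k-\bar x)\rangle}{f(x_k)-\bar f}=\frac{\langle w_k,\bar Dy_k\rangle}{F_{t_k}(y_k)}\longrightarrow1 .
$$
So the supremum of the relative error in (3) over $0<\|x-\bar x\|\le s$ tends to $0$ with $s$. This supremum is a tame function of $s$. By Proposition 2.1, it is at most $s^\gamma$ for some $\gamma>0$ and all small $s$. Together with (10), this proves (i).

**Part (ii).** Let $P$ be the projector onto the span of $\partial f(\bar x)$, and put $y=x-\bar x$. The two hypotheses give $f(x)-\bar f\ge c(\|Py\|+\|y\|^2)$ near $\bar x$, for some $c>0$.

By the chain rule [9, Theorem 2.3.10], every $g\in\partial f(x)$ has the form $\Phi'(x)^\top s$. Here $s$ lies in the compact set $\partial\sigma(0)$, and $\langle s,\Phi(x)\rangle=f(x)-\bar f$. Taylor expansion, with $\bar Dy=\frac12(y+Py)$, gives
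$$
\Phi'(x)\bar Dy-\Phi(x)=-\tfrac12\Phi'(\bar x)(y-Py)+\tfrac12\Phi''(\bar x)[y,Py]+O(\|y\|^3).
$$
Take the inner product with $s$. The first term vanishes, because $\Phi'(\bar x)^\top s\in\partial f(\bar x)$. The remaining terms are
$$
O(\|y\|\,\|Py\|+\|y\|^3)=O\big(\|y\|\,(f(x)-\bar f)\big).
$$
This gives (3) near $\bar x$ for every $\gamma<1$. ∎
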